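\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{procedure}[theorem]{Procedure}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\lf}{\mathfrak l}
\newcommand{\uf}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\uH}{\underline H}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{\mathfrak{tr}}
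\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{A Brundan-Kazhdan-Lusztig formula for branching laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Brundan-Kazhdan-Lusztig character formula describes the restriction of an irreducible $\gl(m|n)$-module of integral highest weight to the Cartan subalgebra. We extend it to Levi subalgebras, where complete reducibility fails. For the even subalgebra and all of its standard Levi subalgebras, we express every layer of a canonical Loewy filtration of the restriction through the action of a Hecke algebra on Brundan's canonical basis. This determines the Loewy length and the Jordan form of the Casimir operator. The same formula holds for every reductive Lie algebra. By super duality we also obtain the layers for every maximal Levi subalgebra of $\gl(m|n)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

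\section{Introduction}

\subsection{The earlier work}

Building on \cite{Br, CWZ}, Cheng and Wang \cite{CW} proposed two conjectures on parabolic categories $\OO$ for $\gl(m|n)$. The Brundan-Kazhdan-Lusztig (BKL) conjecture expresses irreducible characters by the canonical bases of a Fock space. The super duality conjecture compares these categories with their counterparts for Lie algebras. Both are now theorems. Cheng and Lam \cite{CL} proved super duality, and Cheng, Lam and Wang \cite{CLW} proved Brundan's conjecture for the full category $\OO$. Brundan, Losev and Webster \cite{BLW} found a second proof, together with a Koszul grading. More recent work treats the characters of finite $W$-superalgebras \cite{CW2} and closed formulas for special BKL polynomials \cite{Hi}.

\subsection{The problem}

To know the character of an irreducible module $L(\la)$ is to know its restriction to the Cartan subalgebra. The next question is to describe $L(\la)$ as a module over a larger Levi subalgebra $\lf$, and above all over the even subalgebra $\gl(m)\oplus\gl(n)$. Here the character gives only the composition factors. The restriction is in general not completely reducible, and the Casimir operator of $\lf$ has nontrivial Jordan blocks.

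The question already arises for Lie algebras. The highest graded piece of the restriction is well understood \cite{Ka, CMZ}. Branching laws of generalized Verma modules are known in the Grothendieck group and for generic parameters \cite{Ko}. We know of no earlier formula for the module structure of the lower pieces of an arbitrary $L(\la)$.

The restriction of $L(\la)$ is a direct sum of $\lf$-modules of finite length. Each carries the monodromy filtration defined by the nilpotent part of the Casimir operator. Writing $\gr^k$ for the layers, we define the {\em branching polynomials}
\begin{equation}\label{eq:b}
b_{\la\ka}(q)=\sum_{k\in\Z}\,[\gr^kL(\la):L_\lf(\ka)]\,q^k .
\end{equation}
Our goal is to compute them.

\subsection{The main results}

Let $\g$ be $\gl(m|n)$ or a reductive Lie algebra, and let $\lf\subseteq\g_{\bar0}$ be a standard Levi subalgebra, with Weyl group $W_\lf$. The Hecke algebra of $\g_{\bar0}$ acts on a module $\T$ with canonical basis $\{P_\nu\}$. For $\gl(m|n)$ this is the Fock space $\mathbb V^{\otimes m}\otimes(\mathbb V^*)^{\otimes n}$. For a Kazhdan-Lusztig basis element $\uH_w$, write
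$$\uH_wP_\nu=\sum_\la h^\la_{w,\nu}(q)P_\la .$$
Our main result, Theorem~\ref{th:main}, is the formula
\begin{equation}\label{eq:main}
b_{\la,\,w\cdot\mu}(q)=\frac1{\pi_\mu(q)}\sum_{\nu,\xi}h^\la_{w,\nu}(q)\,\ell_{\xi\nu}\,p(\xi-\mu).
\end{equation}
Here $\mu$ is dominant for $\lf$, with stabilizer $W_\mu\subseteq W_\lf$, and $w\in W_\lf$ is longest in $wW_\mu$. The factor $\pi_\mu$ is the symmetrized Poincar\'e polynomial of $W_\mu$. The integers $\ell_{\xi\nu}$ are the coefficients in the (Brundan-)Kazhdan-Lusztig character formula, and $p$ is the partition function of the nilradical. There is no condition of regularity or typicality on $\la$ or $\mu$. When $\lf$ is the Cartan subalgebra, \eqref{eq:main} is the character formula itself.

The layers are semisimple, so \eqref{eq:main} determines them up to isomorphism. It also yields the exact Loewy length, the Jordan form of the Casimir operator, and a numerical criterion for complete reducibility (Corollary~\ref{cor:loewy}).

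Theorem~\ref{th:duality} extends the computation to Levi subalgebras with odd roots. It covers every restriction from $\gl(m|n)$ to $\gl(m_1|n_1)\oplus\gl(m_2|n_2)$, where complete reducibility fails even for finite-dimensional modules.

The key step is Proposition~\ref{prop:res}: each block component of the restriction, however deep, is the highest graded piece of a translation functor. This brings the restriction within reach of the relative hard Lefschetz theorem, and shows that the branching polynomials form a homomorphism of Hecke modules. That homomorphism is determined by its values at dominant weights, which do not depend on $q$.

We consider integral weights only. We do not treat the orthosymplectic or exceptional superalgebras, or Levi subalgebras in which a diagonal block other than the first and last has odd roots.

\subsection{The organization}

\begin{itemize}
\item Section~\ref{sec:basic} recalls monodromy filtrations and canonical bases.
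\item Section~\ref{sec:res} expresses restriction through translation functors.
\item Sections~\ref{sec:lie} and \ref{sec:super} compute the monodromy filtration of a translated irreducible module, first for Lie algebras and then for $\gl(m|n)$.
\item Section~\ref{sec:formula} proves the branching formula.
\item Section~\ref{sec:duality} applies super duality to Levi subalgebras with odd roots.
\item Section~\ref{sec:example} works out a family of $\gl(m|1)$-modules.
\end{itemize}

Notation: $\N=\{0,1,2,\ldots\}$ and $[k]=(q^k-q^{-k})/(q-q^{-1})$.

\section{Basics of monodromy filtrations and canonical bases}\label{sec:basic}

\subsection{The category $\OO$}

Until Section~\ref{sec:duality}, $\g$ is one of the following.
\begin{itemize}
\item The Lie algebra of a connected complex reductive group, with Cartan and Borel subalgebras $\h\subseteq\mathfrak b$. We let $\Lambda$ be the character lattice and $\rho$ the half sum of the positive roots. We fix an invariant form which is rational and positive definite on $\Lambda$.
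\item The superalgebra $\gl(m|n)$ with $m,n\ge1$, its standard $\h\subseteq\mathfrak b$, and the supertrace form. Here $\Lambda=\bigoplus_{i=1}^{m+n}\Z\delta_i$ and $\rho=\sum_{i=1}^m(m+1-i)\delta_i-\sum_{j=1}^nj\delta_{m+j}$.
\end{itemize}
In the second case we put $f_\la=\big((\la+\rho,\delta_i)\big)_i\in\Z^{m+n}$. The weight $\la$ is {\em typical} if none of the first $m$ entries of $f_\la$ occurs among the last $n$. In the first case we call every weight typical.

The Weyl group $W$ of $\g_{\bar0}$ acts by $w\cdot\la=w(\la+\rho)-\rho$. We call $\la$ {\em dominant} if $s\cdot\la\le\la$ for all simple reflections $s$.

Let $\OO$ be the BGG category of modules with weights in $\Lambda$, the parity of a vector being determined by its weight. Its objects have finite length. We write $M(\la)$, $L(\la)$, $P(\la)$ for the Verma, irreducible and indecomposable projective modules. If $\mu$ is typical and dominant, the modules with composition factors among the $L(w\cdot\mu)$ form a direct summand $\OO_\mu$ of $\OO$, and $P(\mu)=M(\mu)$. We denote the projection onto $\OO_\mu$ by $\pr_\mu$.

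\subsection{The monodromy filtration}

Let $N$ be a nilpotent endomorphism of an object $X$ of an abelian category. There is a unique finite decreasing filtration $X^\bullet$ such that $NX^k\subseteq X^{k+2}$ and $N^k:\gr^{-k}X\to\gr^kX$ is an isomorphism for all $k\ge0$ \cite[1.6]{De}. By uniqueness, exact functors preserve this {\em monodromy filtration}.

For a module $X$ in a category $\OO$, we always take $N$ to be the nilpotent part of the Casimir operator. We put
$$[X:L]_q=\sum_k[\gr^kX:L]\,q^k ,$$
which is invariant under $q\mapsto q^{-1}$. We call $X$ a {\em Lefschetz module} if all $\gr^kX$ are semisimple. These definitions and the next lemma also apply to any Levi subalgebra, with the restricted form.

\begin{lemma}\label{lem:loewy}
Let $X\ne0$ be a Lefschetz module, and let $d$ be maximal with $\gr^dX\neq0$. Then $X$ has Loewy length $2d+1$.
\end{lemma}

\begin{proof}
The monodromy filtration gives the upper bound. The image of $N$ on $P(\ka)$ lies in the radical and is a quotient of $P(\ka)$. Since $L(\ka)$ has no self-extension in $\OO$, this image lies in $\rad^2P(\ka)$. By naturality, $NY\subseteq\rad^2Y$ for every $Y$. Hence $0\ne N^dX\subseteq\rad^{2d}X$.
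\end{proof}

\subsection{The Hecke module $\T$}

Let $\HH$ be the Hecke algebra of $W$ over $\Z[q,q^{-1}]$, with $(H_s-q^{-1})(H_s+q)=0$. Its Kazhdan-Lusztig basis \cite{KL} is written $\{\uH_w\}$, so that $\uH_s=H_s+q$. Let $\T$ be the free $\Z[q,q^{-1}]$-module on symbols $M_\la$ ($\la\in\Lambda$), with the action
\begin{equation}\label{eq:hecke}
\uH_sM_\la=\begin{cases}
M_{s\cdot\la}+qM_\la,&s\cdot\la<\la,\\
(q+q^{-1})M_\la,&s\cdot\la=\la,\\
M_{s\cdot\la}+q^{-1}M_\la,&s\cdot\la>\la.
\end{cases}
\end{equation}
For dominant $\mu$, let $\T_\mu$ be the submodule spanned by the $M_{w\cdot\mu}$. Let $W_\mu$ be the stabilizer of $\mu$, with longest element $w_\mu$, and put $\pi_\mu=\sum_{x\in W_\mu}q^{2\ell(x)-\ell(w_\mu)}$.

For $\gl(m|n)$ we identify $M_\la$ with the monomial indexed by $f_\la$ in the Fock space $\mathbb V^{\otimes m}\otimes(\mathbb V^*)^{\otimes n}$. We use the conventions of \cite{BLW}, in which the canonical basis corresponds to projective modules. Those of \cite{Br, CW} are obtained by $f\mapsto-f$.

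A completion of $\T$ carries a bar involution, compatible with that of $\HH$ and unitriangular on the $M_\la$. The canonical basis consists of the bar-invariant elements
$$P_\nu=\sum_{\la\ge\nu}d_{\la\nu}(q)M_\la,\qquad d_{\nu\nu}=1,\quad d_{\la\nu}\in q\N[q]\ \text{ for }\la\ne\nu .$$
By \cite{BB, BK} for Lie algebras and \cite{CLW, BLW} for $\gl(m|n)$, these sums are finite and $d_{\la\nu}(1)=[M(\la):L(\nu)]$. Inverting this matrix gives the integers $\ell_{\xi\nu}$ in
$$\ch L(\nu)=\sum_\xi\ell_{\xi\nu}\ch M(\xi).$$

If $\mu$ is typical and dominant, then $M_\mu\mapsto\uH_{w_\mu}$ identifies $\T_\mu$ with $\HH\uH_{w_\mu}$ and matches the canonical bases. Hence
\begin{equation}\label{eq:typical}
\uH_wP_\mu=\pi_\mu P_{w\cdot\mu}\qquad\text{for $w$ longest in }wW_\mu .
\end{equation}

\begin{lemma}\label{lem:finite}
There are finite expansions $\uH_wP_\nu=\sum_\la h^\la_{w,\nu}(q)P_\la$. For fixed $w$ and $\la$, only finitely many $h^\la_{w,\nu}$ are nonzero.
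\end{lemma}

\begin{proof}
It suffices to treat a simple reflection $w=s$. Subtract $(q+q^{-1})P_\nu$ from $\uH_sP_\nu$ if $s\cdot\nu\ge\nu$, and subtract nothing otherwise. By \eqref{eq:hecke}, the result is a bar-invariant finite sum $\sum c_\la(q)M_\la$ with $c_\la\in\Z[q]$. By unitriangularity it equals $\sum c_\la(0)P_\la$. Thus $h^\la_{s,\nu}\ne0$ only if $L(\nu)$ is a composition factor of $M(\la)$ or of $M(s\cdot\la)$.
\end{proof}

\section{The restriction functor and translation functors}\label{sec:res}

\subsection{The restriction functor}

Fix a set $\Pi_\lf$ of even simple roots. It defines a Levi subalgebra $\lf\subseteq\g_{\bar0}$, a decomposition $\g=\uf^-\oplus\lf\oplus\uf$, and the parabolic subalgebra $\mathfrak p=\lf\oplus\uf$. Put $p(\gamma)=\dim U(\uf)_\gamma$. Choose a rational $z\in\h$ on which the simple roots in $\Pi_\lf$ take the value $0$ and all other simple roots take the value $1$.

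For $M\in\OO$, each eigenspace $M[t]$ of $z$ lies in the category $\OO$ of $\lf$, and $M[t]=0$ for $t\gg0$. Hence
$$M|_\lf=\bigoplus_\mu\Res_\mu M .$$
Here $\mu$ runs over the weights dominant for $\lf$, and $\Res_\mu M$ has finite length, with composition factors among the $L_\lf(w\cdot\mu)$ for $w\in W_\lf$. For such $\mu$, the symbols $W_\mu$ and $\pi_\mu$ refer to the stabilizer in $W_\lf$.

\subsection{A translation functor}\label{sub:omega}

Fix $\mu$ dominant for $\lf$, and let $k\gg0$. Choose $\omega\in\Lambda$ with $\langle\omega,\alpha^\vee\rangle=0$ for $\alpha\in\Pi_\lf$ and $\langle\omega,\alpha^\vee\rangle\ge k$ for the other even simple roots. For $\gl(m|n)$ we also require $\omega_m\ge k$ and $\omega_{m+n}\ge0$. Put
$$\hat\mu=\mu+\omega,\qquad t=\hat\mu(z),\qquad E=L(\omega).$$
Since $k$ is large, $\hat\mu$ is typical and dominant, and its stabilizer in $W$ is $W_\mu$. The module $E$ is finite-dimensional. For $\gl(m|n)$ it is a typical Kac module \cite{K}, and a summand of a tensor power of the natural module \cite{Se, BR}. We set
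$$\theta=\pr_{\hat\mu}\circ(E\otimes-):\OO\longrightarrow\OO_{\hat\mu}.$$

For $w\in W$ we have $(w\cdot\hat\mu)(z)\le t$, with equality exactly when $w\in W_\lf$. Thus no eigenvalue of $z$ on a module $X\in\OO_{\hat\mu}$ exceeds $t$. Consider the exact functor
$$J(X)=X[t]\otimes\C_{-\omega}$$
(compare \cite{Ka, CMZ}). It sends $L(w\cdot\hat\mu)$ to $L_\lf(w\cdot\mu)$ for $w\in W_\lf$, and kills the other irreducible objects of $\OO_{\hat\mu}$.

As $\uf$ kills $X[t]$, the Casimir operator of $\g$ on $X[t]$ and that of $\lf$ on $J(X)$ differ by a scalar. So $J$ preserves monodromy filtrations and Lefschetz modules, and
\begin{equation}\label{eq:J}
[J(X):L_\lf(w\cdot\mu)]_q=[X:L(w\cdot\hat\mu)]_q\qquad(w\in W_\lf).
\end{equation}

It is classical that weight multiplicities are limits of tensor product multiplicities \cite{PRV}. We need the following version of this idea for functors.

\begin{proposition}\label{prop:res}
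Let $M\in\OO$, and suppose that no eigenvalue of $z$ on $M$ exceeds $\mu(z)+k$. Then there is a natural isomorphism of $\lf$-modules
$$\Res_\mu M\cong J(\theta M).$$
\end{proposition}

\begin{proof}
Write $X_{\uf^-}=X/\uf^-X$. Let $K$ be the kernel of the surjection
$$M_{\mathfrak p}(\omega)=U(\g)\otimes_{U(\mathfrak p)}\C_\omega\longrightarrow E .$$
It is generated by the singular vectors $f_\alpha^{\langle\omega,\alpha^\vee\rangle+1}\otimes1$, for the even simple roots $\alpha\notin\Pi_\lf$. For $\gl(m|n)$ this follows from the statement for $\g_{\bar0}$, because $E$ is a Kac module. Hence the eigenvalues of $z$ on $K$ are less than $\omega(z)-k$, and $(K\otimes M)[t]=0$. Right exactness and the tensor identity give
\begin{equation}\label{eq:coinv}
(E\otimes M)_{\uf^-}[t]\cong(M_{\mathfrak p}(\omega)\otimes M)_{\uf^-}[t]\cong(\C_\omega\otimes M)[t].
\end{equation}

Take the component of \eqref{eq:coinv} in the block of $L_\lf(\hat\mu)$. On the right we obtain $\C_\omega\otimes\Res_\mu M$. On the left, note that $L(\ka)_{\uf^-}=L_\lf(\ka)$ for all $\ka$. By right exactness, only the summand $\theta M$ of $E\otimes M$ contributes. Finally $(\theta M)_{\uf^-}[t]=(\theta M)[t]$, since $z$ has no larger eigenvalue on $\theta M$, and this module lies in the chosen block.
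\end{proof}

\section{Translation functors for Lie algebras revisited}\label{sec:lie}

\subsection{The statement}

In this section and the next, $\mu$ is any typical dominant weight and $E\in\OO$ is finite-dimensional and irreducible. For $\gl(m|n)$ we assume that $E$ is a summand of a tensor power of the natural module. Put $\theta=\pr_\mu\circ(E\otimes-)$. By adjunction, $\theta L(\nu)\neq0$ only if $P(\nu)$ is a summand of $E^*\otimes P(\ka)$ for some $\ka\in W\cdot\mu$. There are finitely many such $\nu$.

\begin{theorem}\label{th:theta}
\begin{enumerate}
\item Every $\theta L(\nu)$ is a Lefschetz module.
\item The $\Z[q,q^{-1}]$-linear map
$$\Theta:\T_\mu\longrightarrow\T,\qquad P_\ka\longmapsto\sum_\nu[\theta L(\nu):L(\ka)]_q\,P_\nu ,$$
is a homomorphism of $\HH$-modules.
\end{enumerate}
\end{theorem}

For Lie algebras this is a consequence of Soergel's theory and the relative hard Lefschetz theorem. See \cite{St} for graded translation functors and \cite{EW} for the Lefschetz property of regular Soergel bimodules. We give the argument because we need singular weights and the precise Lefschetz operator.

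\subsection{Soergel modules}

Let $\g$ be reductive. Regard $R=S(\h)$ as the polynomial functions on $\h^*$, with $\h$ in degree $2$. For dominant $\mu$, let $R^\mu$ be the ring of $W_\mu$-invariants. Let $\mathcal B_\mu$ be the partial flag variety of type $W_\mu$ for the Langlands dual group $G^\vee$, so that $H^*(\mathcal B_\mu)=R^\mu/(R^W_+)$. We use the following facts from \cite{BG, So1, So2, Wi}.

\begin{itemize}
\item[(S1)] Soergel's functor from $\OO_\mu$ to $H^*(\mathcal B_\mu)$-modules is fully faithful on projectives. A central element $u\in U(\g)$ acts as the polynomial $x\mapsto\chi_{\mu+x}(u)$, where $\chi$ denotes the central character. The image $D_\ka$ of $P(\ka)$ is the intersection cohomology of a Schubert variety $Y_\ka\subseteq\mathcal B_\mu$, which we grade symmetrically about $0$. Hypercohomology identifies morphisms of all degrees between the $IC(Y_\ka)$ with homomorphisms between the $D_\ka$. In particular $A_\mu=\End(\bigoplus_\ka D_\ka)$ is non-negatively graded and semisimple in degree $0$.

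\item[(S2)] An indecomposable projective functor $\OO_\mu\to\OO_\la$ corresponds to $B\otimes_{R^\mu}-$ for an indecomposable singular Soergel $(R^\la,R^\mu)$-bimodule $B$. This $B$ is the equivariant intersection cohomology of the closure $\overline O$ of a $G^\vee$-orbit in $\mathcal B_\la\times\mathcal B_\mu$. We grade it so that $B\otimes_{R^\mu}\C$ is symmetric about $0$.

\item[(S3)] We have $D_\ka=B_\ka\otimes_R\C$, where the $B_\ka$ are the indecomposable singular Soergel $(R^\mu,R)$-bimodules. Let $\HH$ act on their split graded Grothendieck group by tensor product on the right, composed with the anti-involution $H_w\mapsto H_{w^{-1}}$. Then $[B_\ka]\mapsto P_\ka$ is an isomorphism of $\HH$-modules onto $\T_\mu$.
\end{itemize}

\subsection{Proof of Theorem~\ref{th:theta} for Lie algebras}

Both assertions are additive in $\theta$. So we may replace $\theta$ by an indecomposable projective functor $\OO_\la\to\OO_\mu$. Let $\theta^*$ be its adjoint, and let $B$ and $\overline O$ correspond to $\theta^*$ as in (S2).

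By (S1), the Casimir element acts on $D_\ka$ as the polynomial
$$x\longmapsto(\mu,\mu+2\rho)+2(\mu+\rho,x)+(x,x).$$
The last term lies in $R^W_+$ and acts as zero. Thus $N$ acts as the element $c=2(\mu+\rho,\cdot)$ of degree $2$. For a simple root $\alpha$, the number $(\mu+\rho,\alpha)$ is zero if $s_\alpha\in W_\mu$ and positive otherwise. So $c$ is an ample rational class on $\mathcal B_\mu$.

Put $Z=\overline O\cap(\mathcal B_\la\times Y_\ka)$. It is the restriction to $Y_\ka$ of the homogeneous fibre bundle $\overline O\to\mathcal B_\mu$. By the projection formula its intersection cohomology is $B\otimes_{R^\mu}D_\ka$. The decomposition theorem for the projection $\phi:Z\to\mathcal B_\la$ gives graded vector spaces $\Gamma_{\nu\ka}$ with
$$\phi_*IC(Z)\cong\bigoplus_\nu\Gamma_{\nu\ka}\otimes IC(Y_\nu),\qquad B\otimes_{R^\mu}D_\ka\cong\bigoplus_\nu\Gamma_{\nu\ka}\otimes D_\nu .$$

A map $D_{\ka'}\to D_\ka$ of degree $j$ induces a map between the corresponding direct sums. Discarding its components of positive degree between the $D_\nu$, we obtain maps $\Gamma_{\nu\ka'}\to\Gamma_{\nu\ka}$ of degree $j$. For multiplication by $c$ on $D_\ka$, this is the action of $c$ on the perverse cohomology of $\phi_*IC(Z)$. The pullback of $c$ to $Z$ is $\phi$-ample. By the relative hard Lefschetz theorem \cite[6.2.10]{BBD},
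\begin{equation}\label{eq:HL}
c^j:\Gamma_{\nu\ka}^{-j}\overset{\sim}{\longrightarrow}\Gamma_{\nu\ka}^{j}\qquad(j\ge0).
\end{equation}

Under the equivalence of $\OO_\mu$ with right $A_\mu$-modules, $\theta L(\nu)$ corresponds to
$$\bigoplus_\ka\Hom(P(\ka),\theta L(\nu))\cong\bigoplus_\ka\Hom(\theta^*P(\ka),L(\nu))\cong\bigoplus_\ka\Gamma_{\nu\ka}^* .$$
By the preceding paragraph this is a graded $A_\mu$-module, on which $N$ acts as $c$. Its filtration by degree has semisimple layers by (S1). It is the monodromy filtration by \eqref{eq:HL}. This proves (1).

It also shows that $[\theta L(\nu):L(\ka)]_q$ is the graded dimension of $\Gamma_{\nu\ka}$. This is the graded multiplicity of $B_\nu$ in $B\otimes_{R^\mu}B_\ka$. So $\Theta$ is induced by tensoring with $B$ on the left, which commutes with tensoring on the right. Now (2) follows from (S3). \qed

\section{Application of tensor product categorifications}\label{sec:super}

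\subsection{Finite intervals}

Let $\g=\gl(m|n)$, and let $F$ be the functor of tensoring with the natural module. The degenerate affine Hecke algebra, generated by $S_d$ and $x_1,\ldots,x_d$, acts on $F^d$. The generalized eigenspaces of $x_1$ on $F$ are the Chevalley functors $F_i$ of an action of $\mathfrak{sl}_\infty$ \cite[Section~5]{CW}. On $F^dL$, with $L$ irreducible, the Casimir operator is
\begin{equation}\label{eq:casimir}
2(x_1+\cdots+x_d)+\text{a scalar}.
\end{equation}
The same holds for general linear Lie algebras.

Let $I\subset\Z$ be a finite interval, and let $\mathbb V_I$ be the natural module of $U_q(\mathfrak{sl}_I)$, with basis indexed by $I$. Let $\Lambda_I$ consist of the $\la$ with $f_\la\in I^{m+n}$. The $M_\la$ with $\la\in\Lambda_I$ span an $\HH$-submodule
$$\T_I=\mathbb V_I^{\otimes m}\otimes(\mathbb V_I^*)^{\otimes n}$$
of $\T$, on which the actions of $\HH$ and $U_q(\mathfrak{sl}_I)$ commute.

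Put $m'=m+n(|I|-1)$ and $\g'=\gl(m')$. For $\la\in\Lambda_I$, replace each of the last $n$ entries $a$ of $f_\la$ by the decreasing list of the elements of $I\setminus\{a\}$. We obtain the $\rho$-shifted coordinates of a weight $\la'$ of $\g'$. The following facts are known.

\begin{itemize}
\item[(T1)] The canonical basis element $P^I_\la$ of $\T_I$ is obtained from $P_\la$ by deleting the monomials outside $\Lambda_I$. The isomorphism $\bigwedge^{|I|-1}\mathbb V_I\cong\mathbb V_I^*$ gives a surjection of $U_q(\mathfrak{sl}_I)$-modules $\mathbb V_I^{\otimes m'}\to\T_I$. It sends $P_{\la'}$ to $P_\la^I$ and kills all other canonical basis elements. See \cite{FKK, Br2} and \cite[Section~5]{BLW}.

\item[(T2)] There is a Serre subquotient $\OO_I$ of $\OO$, with irreducible objects $L(\la)$ for $\la\in\Lambda_I$, which inherits the action of $\mathfrak{sl}_I$. It is equivalent to a sum of blocks of the parabolic category $\OO$ of $\g'$ with Levi subalgebra $\gl(1)^m\oplus\gl(|I|-1)^n$. The equivalence sends $L(\la)$ to $L(\la')$. It intertwines the Chevalley functors of $\mathfrak{sl}_I$ and the Hecke algebra actions on their products, up to adding a constant to all $x_i$. See \cite{LW} and \cite[Theorems~2.12, 2.19, 3.10]{BLW}.
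\end{itemize}

\subsection{Proof of Theorem~\ref{th:theta} for $\gl(m|n)$}

Choose $I$ so large that $\Lambda_I$ contains $W\cdot\mu$ and every weight occurring in a $P_\nu$ with $\theta L(\nu)\ne0$. For these $\nu$, and for the weights in $W\cdot\mu$, we then have $P_\nu=P^I_\nu$.

By \cite{Se, BR}, the functor $E\otimes-$ is the image of an idempotent $e\in\C S_d$ acting on $F^d$. Let $E'$ be the $\g'$-module defined by the same idempotent. Let $\theta'$ be $E'\otimes-$ followed by the projection onto the block of $L(\mu')$.

Let $\nu\in\Lambda_I$. The component of $F^dL(\nu)$ in $\OO_\mu$ is a sum of modules $F_{i_1}\cdots F_{i_d}L(\nu)$. The corresponding simple roots add up to the difference of the weights of $M_\nu$ and $M_\mu$, so all of them belong to $\mathfrak{sl}_I$. Hence the equivalence in (T2) takes $\theta L(\nu)$ to $\theta'L(\nu')$. By \eqref{eq:casimir} it matches the two operators $N$. Therefore
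\begin{equation}\label{eq:transfer}
[\theta L(\nu):L(\ka)]_q=[\theta'L(\nu'):L(\ka')]_q\qquad(\nu\in\Lambda_I,\ \ka\in W\cdot\mu).
\end{equation}
By Section~\ref{sec:lie}, the layers of $\theta L(\nu)$ are semisimple in $\OO_I$. None of their composition factors vanishes in $\OO_I$, so their lattices of subobjects are the same in $\OO$ and in $\OO_I$. This proves (1).

Let $\Theta'$ be the map attached to $\theta'$. Project its values to the summand $\mathbb V_I^{\otimes m'}$, and extend it by zero on the other weight spaces of $\mathbb V_I^{\otimes m'}$. By Section~\ref{sec:lie}, the resulting endomorphism commutes with the Hecke algebra of $S_{m'}$. By Jimbo's double centralizer theorem \cite{Ji} over $\mathbb Q(q)$, it is the action of some $u\in U_q(\mathfrak{sl}_I)$.

By (T1) and \eqref{eq:transfer}, the action of $u$ on the quotient $\T_I$ satisfies
$$uP^I_\ka=\sum_{\nu\in\Lambda_I}[\theta L(\nu):L(\ka)]_q\,P^I_\nu=\Theta(P_\ka)\qquad(\ka\in W\cdot\mu).$$
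Since $u$ commutes with $\HH$ on $\T_I$, this proves (2). \qed

\section{The branching formula}\label{sec:formula}

We return to the Levi subalgebra $\lf\subseteq\g_{\bar0}$ of Section~\ref{sec:res}. For $\ka\in W_\lf\cdot\mu$, the polynomial \eqref{eq:b} is $b_{\la\ka}=[\Res_\mu L(\la):L_\lf(\ka)]_q$.

\begin{theorem}\label{th:main}
Let $\g$ be $\gl(m|n)$ or a reductive Lie algebra. Let $\la,\mu\in\Lambda$, with $\mu$ dominant for $\lf$. Then $\Res_\mu L(\la)$ is a Lefschetz module. For every $w\in W_\lf$ which is longest in $wW_\mu$, we have
$$\pi_\mu(q)\,b_{\la,\,w\cdot\mu}(q)=\sum_\nu h^\la_{w,\nu}(q)\,[L(\nu):L_\lf(\mu)],$$
where
$$[L(\nu):L_\lf(\mu)]=\sum_\xi\ell_{\xi\nu}\,p(\xi-\mu).$$
Both sums are finite.
\end{theorem}

\begin{proof}
Let $S$ be the set of $\nu$ with $h^\la_{x,\nu}\ne0$ for some $x\in W_\lf$. It contains $\la$, and it is finite by Lemma~\ref{lem:finite}. In Subsection~\ref{sub:omega}, take $k$ so large that $\nu(z)\le\mu(z)+k$ for all $\nu\in S$. Proposition~\ref{prop:res} gives $\Res_\mu L(\nu)\cong J(\theta L(\nu))$ for these $\nu$. This is a Lefschetz module by Theorem~\ref{th:theta}(1). By \eqref{eq:J},
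\begin{equation}\label{eq:coefficient}
b_{\nu,\,x\cdot\mu}=[\theta L(\nu):L(x\cdot\hat\mu)]_q\qquad(\nu\in S,\ x\in W_\lf).
\end{equation}

Theorem~\ref{th:theta}(2) and \eqref{eq:typical} give
$$\pi_\mu\,\Theta(P_{w\cdot\hat\mu})=\uH_w\,\Theta(P_{\hat\mu}).$$
Compare the coefficients of $P_\la$. Only the $\nu\in S$ contribute on the right, so \eqref{eq:coefficient} yields
$$\pi_\mu\,b_{\la,\,w\cdot\mu}=\sum_{\nu}h^\la_{w,\nu}\,b_{\nu\mu}.$$

The Verma module $M_\lf(\mu)$ is the projective cover of $L_\lf(\mu)$, and the Casimir element acts on it by a scalar. Hence the exact functor $\Hom_\lf(M_\lf(\mu),-)$ sends $N$ to zero. The monodromy filtration of the zero operator is concentrated in degree $0$. So $b_{\nu\mu}$ is the constant $[L(\nu):L_\lf(\mu)]$.

Finally $\ch M(\xi)=\sum_\gamma p(\gamma)\ch M_\lf(\xi-\gamma)$, and $L_\lf(\mu)$ occurs in no Verma module other than $M_\lf(\mu)$. This gives the second formula, in which only the weights $\mu\le\xi\le\nu$ contribute.
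\end{proof}

\begin{corollary}\label{cor:loewy}
Let $X=\Res_\mu L(\la)$ be nonzero, and let $d$ be the largest degree of the polynomials $b_{\la\ka}$ for $\ka\in W_\lf\cdot\mu$.
\begin{enumerate}
\item The Loewy length of $X$ is $2d+1$. In particular, $X$ is completely reducible if and only if \eqref{eq:main} is independent of $q$ for every $w$.
\item Write $\sum_\ka b_{\la\ka}(q)\dim L_\lf(\ka)_\eta=\sum_ja_jq^j$. For $j\ge0$, the Casimir operator of $\lf$ has exactly $a_j-a_{j+2}$ Jordan blocks of size $j+1$ on the weight space $X_\eta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:loewy}. For (2), taking a weight space is exact, and a Jordan block of size $j+1$ contributes $[j+1]$ to the graded dimension.
\end{proof}

\section{Super duality and Levi subalgebras with odd roots}\label{sec:duality}

Now let $U$ be a superspace with an ordered homogeneous basis, the parities occurring in any order. Let $\g=\gl(U)$, with the upper triangular Borel subalgebra. Cut the basis into $r\ge2$ consecutive parts, spanning $U_1,\ldots,U_r$, and put $\lf=\bigoplus_i\gl(U_i)$. We call $U_i$ {\em pure} if it is purely even or purely odd. In this section weights are written in their ordinary coordinates, without the shift by $\rho$.

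A {\em piece} of $L(\la)$ is a joint eigenspace of the identity matrices of the $U_i$. Each piece has finite length over $\lf$, so \eqref{eq:b} defines branching polynomials as before.

Proposition~\ref{prop:res} does not apply directly: if two of the $U_i$ are not pure, no character of $\lf$ is sufficiently dominant. Instead we use the truncation functors of \cite{CW, CL}, alternating them with odd reflections as in \cite{CLW}.

\subsection{The truncation functor}

Let $U''\subseteq U_r$ be spanned by some basis vectors, and let $U'$ be the span of all the others. Let $\mathfrak a$ be $\g$ or $\lf$, and put $\mathfrak a'=\mathfrak a\cap\gl(U')$. Consider weight $\mathfrak a$-modules $M$ on which $e_{xx}$ has eigenvalues in $\N$ for every basis vector $x\in U''$. Let $\tr M$ be the common kernel of these $e_{xx}$. This defines an exact functor to $\mathfrak a'$-modules.

\begin{lemma}\label{lem:tr}
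\begin{enumerate}
\item Every submodule of $\tr M$ is the truncation of a submodule of $M$.
\item If $M$ is irreducible and $\tr M\ne0$, then $\tr M$ is irreducible and determines $M$.
\item For $M$ of finite length in the category $\OO$ of $\mathfrak a$, the Casimir operators of $\mathfrak a$ and $\mathfrak a'$ have the same nilpotent part on $\tr M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity matrix of $U''$ defines a grading $\mathfrak a=\mathfrak a_{-1}\oplus\mathfrak a_0\oplus\mathfrak a_1$, with $\mathfrak a_0=\mathfrak a'\oplus\gl(U'')$. By the condition on weights, $\mathfrak a_{-1}$ and $\gl(U'')$ kill $\tr M$. The PBW theorem gives $\tr(U(\mathfrak a)Y)=Y$ for every submodule $Y\subseteq\tr M$. This proves (1) and the irreducibility in (2). An irreducible $M$ with $\tr M\neq0$ is the unique irreducible quotient of the module induced from $\tr M$, which completes (2).

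On $\tr M$, the two Casimir operators differ by a multiple of the identity matrix of $U'$ (if $\mathfrak a=\g$) or of $U'\cap U_r$ (if $\mathfrak a=\lf$). This element is central in $\mathfrak a'$ and acts semisimply, which proves (3).
\end{proof}

\subsection{Super duality for branching polynomials}

Suppose that the last $a$ basis vectors of $U$ are odd and lie in $U_r$. Replace them by $t$ even vectors, and call the resulting algebras $\g^\natural\supseteq\lf^\natural$. Let $\la=(\la^\circ,\tau)$ be a weight whose last $a$ entries form a partition $\tau$ with $\tau_1\le t$. Put $\la^\natural=(\la^\circ,\tau')$, where $\tau'$ is the conjugate partition.

\begin{proposition}\label{prop:duality}
Let $X$ be a piece of $L(\la)$, and let $X^\natural$ be the piece of $L(\la^\natural)$ with the same eigenvalues. For $t\gg0$, every composition factor $L_\lf(\ka)$ of $X$ has a well-defined $\ka^\natural$, and
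$$b_{\la\ka}(q)=b_{\la^\natural\ka^\natural}(q).$$
Moreover, if $X^\natural$ is a Lefschetz module, then so is $X$.
\end{proposition}

\begin{proof}
Append $t$ even vectors to $U_r$, keeping the odd ones, and call the resulting algebras $\tilde\g\supseteq\tilde\lf$. Let $T$ be the span of the last $a+t$ basis vectors. The irreducible $\gl(T)$-module of highest weight $(\tau,0^t)$ is the Schur module $S_{\tau'}(T)$ \cite{Se, BR}.

The $\tilde\g$-module $\tilde L=L(\la,0^t)$ is a quotient of the parabolic Verma module induced from $\C_{\la^\circ}\otimes S_{\tau'}(T)$. The weights of the opposite nilradical are non-negative on $T$. Hence every $e_{xx}$ with $x\in T$ has eigenvalues in $\N$ on $\tilde L$.

Let $\tr_0$ remove the $t$ even vectors of $T$, and let $\tr_1$ remove its $a$ odd vectors. The modules $\tr_0\tilde L$ and $\tr_1\tilde L$ contain highest weight vectors of weights $\la$ and $\la^\natural$, coming from $S_{\tau'}(T)$. By Lemma~\ref{lem:tr}(2),
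$$\tr_0\tilde L=L(\la),\qquad\tr_1\tilde L=L(\la^\natural).$$
So there is a piece $\tilde X$ of $\tilde L$ with $\tr_0\tilde X=X$ and $\tr_1\tilde X=X^\natural$. By Lemma~\ref{lem:tr}(3), both functors preserve its monodromy filtration.

The module $X$ is polynomial over the last $a$ basis vectors. Hence each of its finitely many composition factors $L_\lf(\ka)$ has a partition as its last $a$ entries. Take $t$ at least as large as all parts of these partitions. The argument above, applied to $\tilde\lf$, shows that $L_{\tilde\lf}(\ka,0^t)$ has truncations $L_\lf(\ka)$ and $L_{\lf^\natural}(\ka^\natural)$. By Lemma~\ref{lem:tr}(2), no other composition factor of $\tilde X$ has either truncation. This proves the equality of polynomials. It also shows that a subquotient of $\tilde X$ killed by $\tr_1$ is killed by $\tr_0$.

Let $Y$ be a layer of $\tilde X$, and suppose that $\tr_1Y$ is semisimple. By Lemma~\ref{lem:tr}(1), any submodule of $\tr_0Y$ has the form $\tr_0Z$ with $Z\subseteq Y$. Choose $Z'\subseteq Y$ such that $\tr_1Y=\tr_1Z\oplus\tr_1Z'$. The modules $Z\cap Z'$ and $Y/(Z+Z')$ are killed by $\tr_1$, and hence by $\tr_0$. So $\tr_0Z'$ is a complement to $\tr_0Z$, and $\tr_0Y$ is semisimple.
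\end{proof}

\subsection{A procedure}

Three further operations preserve pieces and their monodromy filtrations, and change only the labels.
\begin{itemize}
\item Tensoring with a one-dimensional module given by an integer multiple of the supertrace.
\item Twisting by the negative supertranspose and reversing the basis. This negates and reverses the coordinates of a weight.
\item Interchanging adjacent basis vectors of opposite parity. This is an odd reflection in a simple root $\alpha$. It replaces a highest weight $\la$ by $\la-\alpha$ if $(\la,\alpha)\neq0$, and keeps it otherwise. The same rule applies to highest weights for $\lf$ when $\alpha$ is a root of $\lf$.
\end{itemize}

\begin{procedure}\label{proc}
Assume that $U_i$ is pure for $1<i<r$, and fix a piece of $L(\la)$.
\begin{itemize}
\item[Step 1] If $U_r$ is pure, go to Step 3. Otherwise move its last odd vector to the end by odd reflections. Tensor with a one-dimensional module to make the last entry of the highest weight non-negative.
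\item[Step 2] Apply Proposition~\ref{prop:duality} with $a=1$, and return to Step 1.
\item[Step 3] If $U_1$ is pure, go to Step 4. Otherwise twist by the negative supertranspose, reverse the basis, and return to Step 1.
\item[Step 4] Move all even basis vectors in front of the odd ones by odd reflections. Stop.
\end{itemize}
\end{procedure}

\begin{theorem}\label{th:duality}
Assume that $U_i$ is pure for $1<i<r$; this holds for every maximal Levi subalgebra. Then every piece $X$ of $L(\la)$ is a Lefschetz module. Its branching polynomials are given by \eqref{eq:main}, for the algebras and weights produced by Procedure~\ref{proc}. If $X\neq0$ and $d$ is the largest of their degrees, then $X$ has Loewy length $2d+1$.
\end{theorem}

\begin{proof}
Each use of Step 2 lowers the odd dimension of $U$, so the procedure terminates. At the end all blocks are pure and the Borel subalgebra is the standard one. The final piece is a finite direct sum of modules $\Res_\mu L(\nu)$, to which Theorem~\ref{th:main} applies. By Proposition~\ref{prop:duality}, its conclusions pass back through each step. The last assertion is Lemma~\ref{lem:loewy}.
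\end{proof}

\section{Some $\gl(m|1)$-modules}\label{sec:example}

Let $\g=\gl(m|1)$ with $m\ge2$, and let $\lf=\g_{\bar0}$. We write weights through $f_\la$. Put
$$\la=(0,\ldots,0\,|\,c),\qquad\ka_j=(0,\ldots,0,-1,0,\ldots,0\,|\,c-1),$$
with $-1$ in position $j$. The weight $\mu=\ka_m$ is dominant for $\lf$, and $\la-\mu$ is the odd simple root. Let $w$ be longest with $w\cdot\mu=\ka_j$. Theorem~\ref{th:main} says that
$$\pi_\mu\sum_\nu b_{\nu\ka_j}P_\nu=\uH_w\sum_\nu b_{\nu\mu}P_\nu .$$

We compare the coefficients of $M_\la$. Since $W$ fixes $\la$, each $H_s$ acts on $M_\la$ by $q^{-1}$. The Schubert variety of $w$ is a flag bundle over $\mathbb P^{m-j}$, so $\uH_w$ acts by $\pi_\mu\,[m-j+1]$. By considering the eigenvalues of $z$, we see that $b_{\nu\ka_j}$ and $d_{\la\nu}$ can both be nonzero only for $\nu=\la$ or $\nu=\ka_j$. Thus
\begin{equation}\label{eq:example}
b_{\la\ka_j}+d_{\la\ka_j}=[m-j+1]\,(b_{\la\mu}+d_{\la\mu}).
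\end{equation}

If $c\ne0$, then $M(\la)$ is irreducible and $b_{\la\mu}=1$. We obtain $b_{\la\ka_j}=[m-j+1]$. So $\Res_\mu L(\la)$ has Loewy length $2m-1$.

If $c=0$, the weight $\la$ is atypical. Then $b_{\la\mu}=0$ and $d_{\la\mu}=q$, as for $\gl(1|1)$. The right side of \eqref{eq:example} is $q^{m-j+1}+[m-j]$. Since $b_{\la\ka_j}$ is invariant under $q\mapsto q^{-1}$ and $d_{\la\ka_j}\in q\Z[q]$, we find
$$b_{\la\ka_j}=[m-j],\qquad d_{\la\ka_j}=q^{m-j+1}.$$
So $\Res_\mu L(\la)$ has Loewy length $2m-3$, and it is completely reducible only for $m=2$. In that case the values of $d_{\la\ka_j}$ agree with formulas (B3) and (B6) of \cite[Section~7]{CW}.

\begin{thebibliography}{CWZ}

\bibitem[BB]{BB} A.~Beilinson and J.~Bernstein, {\em Localisation de $\mathfrak g$-modules}, C. R. Acad. Sci. Paris {\bf 292} (1981), 15--18.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, {\em Faisceaux pervers}, Ast\'erisque {\bf 100} (1982).

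\bibitem[BR]{BR} A.~Berele and A.~Regev, {\em Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. {\bf 64} (1987), 118--175.

\bibitem[BG]{BG} J.~Bernstein and S.~Gelfand, {\em Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}, Compositio Math. {\bf 41} (1980), 245--285.

\bibitem[Br]{Br} J.~Brundan, {\em Kazhdan-Lusztig polynomials and character formulae for the Lie superalgebra $\mathfrak{gl}(m|n)$}, J. Amer. Math. Soc. {\bf 16} (2003), 185--231.

\bibitem[Br2]{Br2} J.~Brundan, {\em Dual canonical bases and Kazhdan-Lusztig polynomials}, J. Algebra {\bf 306} (2006), 17--46.

\bibitem[BLW]{BLW} J.~Brundan, I.~Losev and B.~Webster, {\em Tensor product categorifications and the super Kazhdan-Lusztig conjecture}, Int. Math. Res. Not. (2017), 6329--6410.

\bibitem[BK]{BK} J.-L.~Brylinski and M.~Kashiwara, {\em Kazhdan-Lusztig conjecture and holonomic systems}, Invent. Math. {\bf 64} (1981), 387--410.

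\bibitem[CL]{CL} S.-J.~Cheng and N.~Lam, {\em Irreducible characters of general linear superalgebra and super duality}, Comm. Math. Phys. {\bf 298} (2010), 645--672.

\bibitem[CLW]{CLW} S.-J.~Cheng, N.~Lam and W.~Wang, {\em The Brundan-Kazhdan-Lusztig conjecture for general linear Lie superalgebras}, Duke Math. J. {\bf 164} (2015), 617--695.

\bibitem[CW]{CW} S.-J.~Cheng and W.~Wang, {\em Brundan-Kazhdan-Lusztig and super duality conjectures}, Publ. Res. Inst. Math. Sci. {\bf 44} (2008), 1219--1272.

\bibitem[CW2]{CW2} S.-J.~Cheng and W.~Wang, {\em Simple character formulas for finite $W$-superalgebras of type $A$}, arXiv:2603.01373.

\bibitem[CWZ]{CWZ} S.-J.~Cheng, W.~Wang and R.B.~Zhang, {\em Super duality and Kazhdan-Lusztig polynomials}, Trans. Amer. Math. Soc. {\bf 360} (2008), 5883--5924.

\bibitem[CMZ]{CMZ} K.~Coulembier, V.~Mazorchuk and X.~Zhang, {\em Indecomposable manipulations with simple modules in category $\mathcal O$}, arXiv:1709.00547.

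\bibitem[De]{De} P.~Deligne, {\em La conjecture de Weil II}, Publ. Math. IH\'ES {\bf 52} (1980), 137--252.

\bibitem[EW]{EW} B.~Elias and G.~Williamson, {\em Relative hard Lefschetz for Soergel bimodules}, J. Eur. Math. Soc. {\bf 23} (2021), 2549--2581.

\bibitem[FKK]{FKK} I.~Frenkel, M.~Khovanov and A.~Kirillov, Jr., {\em Kazhdan-Lusztig polynomials and canonical basis}, Transform. Groups {\bf 3} (1998), 321--336.

\bibitem[Hi]{Hi} S.~Hirota, {\em Some closed formulas for super Kazhdan-Lusztig polynomials}, arXiv:2603.01390.

\bibitem[Ji]{Ji} M.~Jimbo, {\em A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang-Baxter equation}, Lett. Math. Phys. {\bf 11} (1986), 247--252.

\bibitem[K]{K} V.~Kac, {\em Representations of classical Lie superalgebras}, Lecture Notes in Math. {\bf 676}, Springer, 1978, 597--626.

\bibitem[Ka]{Ka} J.~K{\aa}hrstr\"om, {\em Kostant's problem and parabolic subgroups}, arXiv:0806.2917.

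\bibitem[KL]{KL} D.~Kazhdan and G.~Lusztig, {\em Representations of Coxeter groups and Hecke algebras}, Invent. Math. {\bf 53} (1979), 165--184.

\bibitem[Ko]{Ko} T.~Kobayashi, {\em Restrictions of generalized Verma modules to symmetric pairs}, Transform. Groups {\bf 17} (2012), 523--546.

\bibitem[LW]{LW} I.~Losev and B.~Webster, {\em On uniqueness of tensor products of irreducible categorifications}, Selecta Math. {\bf 21} (2015), 345--377.

\bibitem[PRV]{PRV} K.R.~Parthasarathy, R.~Ranga Rao and V.S.~Varadarajan, {\em Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. {\bf 85} (1967), 383--429.

\bibitem[Se]{Se} A.~Sergeev, {\em The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{gl}(n,m)$ and $Q(n)$}, Math. USSR Sb. {\bf 51} (1985), 419--427.

\bibitem[So1]{So1} W.~Soergel, {\em Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. {\bf 3} (1990), 421--445.

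\bibitem[So2]{So2} W.~Soergel, {\em The combinatorics of Harish-Chandra bimodules}, J. Reine Angew. Math. {\bf 429} (1992), 49--74.

\bibitem[St]{St} C.~Stroppel, {\em Category $\mathcal O$: gradings and translation functors}, J. Algebra {\bf 268} (2003), 301--326.

\bibitem[Wi]{Wi} G.~Williamson, {\em Singular Soergel bimodules}, Int. Math. Res. Not. (2011), 4555--4632.

\end{thebibliography}

\end{document}
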